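\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\Xl}{X_{\rm loc}}
\begin{document}

\title{Electronic structure of self-assembled quantum dots: a surface law for the error of the local spin density approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the leading difference between the self-consistent local spin density (LSDA) energy and the exact many-body ground state energy of a quantum dot. The result is proved in the limit of many electrons in a dot that is small compared with the effective Bohr radius. The dot may have any Lipschitz shape, a finite band offset, and a charging energy comparable to the Fermi energy. For an isotropic mass the error is the integral over the surface of the dot of the Thomas--Fermi density times a universal function of the barrier height. For hard walls and weak charging, LSDA is too high by $0.0094\,(e^2/\epsilon)S/V$ per electron, where $S/V$ is the surface to volume ratio. For an anisotropic mass the leading error is a volume term of the opposite sign, which no choice of average mass removes.
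\end{abstract}
\maketitle

\section{Introduction}

A self-assembled quantum dot holds its electrons at high density behind an abrupt step in the conduction band. The interactions are usually treated in the local spin density approximation (LSDA), which is built from the uniform gas and has no evident reason to be accurate at such a step. Shumway \emph{et al.}~\cite{Shumway} tested it against fixed node diffusion Monte Carlo for a pyramidal InAs dot with up to six electrons. They reported errors of 1--2 meV per electron, due mostly to exchange, and expected similar accuracy for other small dots. Parabolic dots have been tested in the same way~\cite{Pederiva}. Such calculations do not say how the error depends on shape, size and electron number in general.

The available general results leave this question open. Lewin, Lieb and Seiringer~\cite{LLS} justified the local approximation for slowly varying densities, with a remainder $O(N^{11/12})$. Li~\cite{Li} proved that exact exchange never exceeds $1.1734$ times its LSDA value in magnitude. The exchange energy of a flat surface has long been studied~\cite{Harris,Pitarke}. The work closest to ours is that of Corso and Friesecke~\cite{CF}, who proved that exact and local exchange differ by a surface term for free electrons in a rectangular box. Corso~\cite{Corso} extended this to tessellating polytopes. These theorems use explicit free eigenfunctions and correspond to switching off the interaction before $N\to\infty$. For interacting electrons, the bounds of Bach~\cite{Bach} and of Graf and Solovej~\cite{GS} identify the volume exchange term, but their remainders exceed the surface term. The correlation energy is known much more precisely for the homogeneous gas~\cite{CHN,GMB}.

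In this paper we compare the self-consistent LSDA energy with the exact energy $E$ of the interacting dot. We prove that
\[
E_{\rm LSDA}-E\simeq\frac{e^2}{\epsilon}\oint\rho_{\rm TF}\;\sigma\!\left(\frac{V_0}{E_F}\right)dS .
\]
Here $V_0$ is the band offset, $\rho_{\rm TF}$ and $E_F$ are the Thomas--Fermi density and Fermi energy just inside the surface, and $\sigma$ is an explicit function. Edges, corners and open shells are allowed. To our knowledge the leading LSDA error of an interacting dot has not been determined before.

We use the model of the numerical comparison in Ref.~\cite{Shumway}, with a constant mass $m$, a constant dielectric constant $\epsilon$, and a step potential. Choose a length unit $1/k_0$ and the energy unit $\hbar^2k_0^2/2m$. Then $E$ is the lowest energy of $N$ spin-$\frac12$ fermions with Hamiltonian
\begin{equation}
H=\sum_{i=1}^N\left[-\Delta_i+v(x_i)\right]+g\sum_{i<j}\frac1{|x_i-x_j|},\qquad g=\frac{2}{k_0a_0^*},
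\end{equation}
where $a_0^*$ is the effective Bohr radius. The dot is $L\Omega$, with $\Omega$ a fixed bounded Lipschitz domain. The potential $v$ is zero in the dot and equals $U\in(0,\infty]$ outside, where $U=\infty$ means a Dirichlet wall. We take the limit
\begin{equation}\label{limit}
L\to\infty,\qquad N/L^3\to\bar n>0,\qquad gL^2\to\kappa\in[0,\infty),
\end{equation}
with $g>0$. The size of the dot divided by $a_0^*$ is of order $gL$ and tends to zero. The parameter $\kappa$ compares the charging energy with the Fermi energy.

\section{Density Functional Theory and the Local Spin Density Approximation}

A density matrix is an operator $0\le\gamma\le1$ of trace $N$ and finite kinetic energy. Its kernel is a $2\times2$ spin matrix, and $|\gamma(x,y)|$ is the Frobenius norm. Let $\rho_\uparrow,\rho_\downarrow$ be its spin densities and $\rho$ their sum. We define
\begin{gather}
\E_H[\gamma]=\tr(-\Delta+v)\gamma+gD[\rho],\qquad D[\rho]=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|},\\
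X[\gamma]=\frac12\iint\frac{|\gamma(x,y)|^2}{|x-y|},\qquad \Xl[\gamma]=c_x\int\left(\rho_\uparrow^{4/3}+\rho_\downarrow^{4/3}\right),
\end{gather}
with $c_x=\frac34(6/\pi)^{1/3}$. The energy $E_{\rm LSDA}$ is the infimum over density matrices of
\[
\E_{\rm LSDA}=\E_H-g\Xl+E_c .
\]
Fractional occupations are thus allowed. Restricting to spin-diagonal $\gamma$ gives the same infimum.

We assume only that the correlation energy per electron obeys $|\varepsilon_c(r_s,\zeta)|\le Cr_s^{-1/4}$ in effective Hartree units. The usual fits~\cite{PW} do so. In our units this gives
\begin{equation}\label{Ec}
|E_c|\lesssim g^{7/4}\int\rho^{13/12}.
\end{equation}
Throughout, $\lesssim$ hides a constant independent of $L$, of position and of the state, and $c,C$ are positive constants of the same kind.

The Thomas--Fermi density $\rho_*$ is the unique minimizer~\cite{LS} of $\frac35(3\pi^2)^{2/3}\int_\Omega\rho^{5/3}+\kappa D[\rho]$ among densities on $\Omega$ with $\int\rho=\bar n$. With its chemical potential $\mu_*>0$, it satisfies
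\[
(3\pi^2\rho_*)^{2/3}=(K_*)_+\ \text{ on }\Omega,\qquad K_*=\mu_*-\kappa\rho_**|x|^{-1}.
\]
The function $K_*$ tends to $\mu_*$ at infinity and is harmonic where it is negative, so $K_*\ge0$. Then $\Delta K_*$ is a bounded multiple of $K_*$, and the strong maximum principle gives $K_*>0$ everywhere. We assume that the dot binds its electrons, meaning $\mu_*<U$.

For $1<b\le\infty$, let $p_b$ be the spinless projection below energy $1$ for $-\Delta+b\,1_{x_3<0}$. Explicitly,
\[
p_b(x,y)=\frac1{2\pi^3}\int_{q>0,\ q^2+k_\parallel^2<1}e^{ik_\parallel\cdot(x-y)}\psi_q(x_3)\psi_q(y_3)\,dq\,d^2k_\parallel ,
\]
where $\psi_q(z)=\sin(qz+\arcsin(q/\sqrt b))$ for $z\ge0$ and $\psi_q(z)=(q/\sqrt b)\,e^{z\sqrt{b-q^2}}$ for $z<0$. Define
\begin{equation}\label{sigma}
\sigma(b)=3\pi^2\int_{-\infty}^{\infty}\left[\int\frac{|p_b(x,y)|^2}{|x-y|}\,dy-2c_x\,p_b(x,x)^{4/3}\right]dx_3 .
\end{equation}
Absolute convergence is shown below. Our main result is the following.

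\medskip\noindent\textbf{Theorem.} \emph{If $\mu_*<U$, then in the limit (\ref{limit})}
\begin{equation}\label{main}
E_{\rm LSDA}-E=gL^2\,[\mathcal S+o(1)],\qquad \mathcal S=\int_{\partial\Omega}\rho_*\,\sigma(U/K_*)\,dS .
\end{equation}

The proof uses three standard inequalities.
\begin{itemize}
\item Lieb--Thirring~\cite{LT}: $\int\rho^{5/3}\lesssim\tr(-\Delta)\gamma$ for $0\le\gamma\le1$.
\item Lieb--Oxford~\cite{LO}: $X[\gamma]\le1.68\int\rho^{4/3}$ for finite rank projections $\gamma$.
\item Lieb's variational principle~\cite{Lieb}: $E\le\E_H[\gamma]-gX[\gamma]$ for every density matrix.
\end{itemize}

\section{Semiclassical Methods}

We expand both energies around the Hartree ground state. Let $d=d(x)$ be the distance to the surface of the dot. Since $\Omega$ is Lipschitz, the layer $\{d\le R\}$ has volume $\lesssim L^2R$ for $R\lesssim L$.

Fix $\mu_1\in(\mu_*,U)$ and $\varepsilon_0\in(0,1]$ with $\mu_1+\varepsilon_0<U$. Let $\gamma_0$ minimize $\E_H[\gamma]-\mu_1\tr\gamma$ over $0\le\gamma\le1$ with $\tr\gamma\le N$. It exists by weak lower semicontinuity, because $(-\Delta+v-\mu_1)_-$ has finite rank. Put
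\[
\phi=g\rho_{\gamma_0}*|x|^{-1},\qquad h=-\Delta+v+\phi .
\]
Minimality gives $1(h<\mu)\le\gamma_0\le1(h\le\mu)$ for some $\mu\in[0,\mu_1]$, with $\mu=\mu_1$ unless $\tr\gamma_0=N$.

By the Feynman--Kac formula, $e^{-th}(x,x)\le(4\pi t)^{-3/2}$. Outside the dot there is an additional factor $C(e^{-tU}+e^{-cd^2/t})$. Hence $1(h\le\lambda)$ has density $\lesssim(1+\lambda)^{3/2}$. Taking $t$ to be a small multiple of $1+d$ shows that $1(h\le\mu+\varepsilon_0)$ has density $\lesssim e^{-cd}$ outside the dot, so its trace is $\lesssim L^3$. The density of $\gamma_0$ is bounded and has mass $\lesssim L^3$, so the usual estimates for Newtonian potentials give
\begin{equation}\label{phi}
\phi\lesssim1,\qquad|\nabla\phi|\lesssim L^{-1},\qquad|\nabla\phi(x)-\nabla\phi(y)|\lesssim\frac{|x-y|}{L^2}\ln\Big(2+\frac L{|x-y|}\Big).
\end{equation}

We divide the spectrum into three blocks:
\[
T=\frac{\ln L}{L},\qquad\Pi_1=1(h<\mu-T),\qquad\Pi_2=1(|h-\mu|\le T),\qquad\Pi_3=1(h>\mu+T).
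\]
An operator $\Gamma$ is called \emph{Fermi-like} if $\Pi_1\le\Gamma\le\Pi_1+\Pi_2$. Its filling of the middle block is arbitrary.

\medskip\noindent\textbf{Lemma 1.} \emph{For large $L$ we have $\tr\gamma_0=N$. Moreover $\mu\to\mu_*$, and $\mu-\phi(Ls)\to K_*(s)$ uniformly on $\overline\Omega$. For Fermi-like $\Gamma$, the kernel $\Gamma(Ls+x,Ls+y)$ converges to the spin-independent projection below energy $K_*(s)$ of a limit operator. That operator is $-\Delta$ if $s\in\Omega$. It is $-\Delta$ plus a flat step of height $U$ if $\partial\Omega$ has a tangent plane at $s$.}

\emph{Proof.} By Eq.~(\ref{phi}) we may pass to a subsequence on which $\mu$ and $\phi(L\,\cdot)$ converge, the latter locally uniformly. At the stated points $s$, the shifted dot converges locally to the whole space or to a half space. Dominated convergence in the Feynman--Kac formula then gives convergence of the heat kernels.

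Heat kernels are Laplace transforms of the spectral measures of $\delta_x$ and $\delta_x+\delta_y$, and the limiting measures have no atoms. So the kernel of $\Pi_1$ converges and that of $\Pi_2$ tends to zero. The Cauchy--Schwarz inequality extends the convergence to $\Gamma$.

In particular $\rho_{\gamma_0}(L\,\cdot)$ converges in $L^1$ to a solution of the Thomas--Fermi equation with mass at most $\bar n$. By strict convexity the Thomas--Fermi mass at chemical potential $\mu_1$ exceeds $\bar n$. Thus $\mu\ne\mu_1$ for large $L$, and $\tr\gamma_0=N$. Uniqueness identifies the limit with $\rho_*$. $\square$

\medskip
It follows that $c\le\mu-\phi\le C$ throughout the dot. In the next two lemmas we put the origin at a point of the dot with $d$ larger than a fixed constant. We write $r=|y|$ and
\[
\|\xi\|_*^2=|\xi(0)|^2+\int|\xi(y)|^2\,r^{-1}dy .
\]

\noindent\textbf{Lemma 2.} \emph{Let $1/d\le\varepsilon\le1$, and let $\psi$ be a unit vector in the range of $1(|h-\mu|\le\varepsilon)$. Then}
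\[
\int_{r<R}|\psi|^2\lesssim R\varepsilon\quad(R\ge1),\qquad\sup_{r<1}|\psi|^2\lesssim\varepsilon,\qquad\|\psi\|_*^2\lesssim\varepsilon\ln d .
\]

\emph{Proof.} We use a Morawetz identity~\cite{Morawetz}. The first bound is trivial for $R\ge d/2$. Otherwise cut $\psi$ off smoothly between $r=d/2$ and $r=d$, and call the result $\psi_1$. With $K=\mu-\phi$ and $q=(-\Delta-K)\psi_1$, we have $\|q\|\lesssim\varepsilon$ and $\|\nabla\psi_1\|\lesssim1$. For $a=(R^2+r^2)^{1/2}$, integration by parts gives
\[
{\rm Re}\int q\left(\nabla a\cdot\nabla\bar\psi_1+\tfrac12\bar\psi_1\Delta a\right)=\int\left[\nabla\bar\psi_1\cdot a''\nabla\psi_1-\tfrac14|\psi_1|^2\Delta^2a+\tfrac12|\psi_1|^2\nabla a\cdot\nabla K\right].
\]
The left side and the last term are $O(\varepsilon)$. Since $a''\ge R^2/a^3$ and $-\Delta^2a=15R^4/a^7$, we find
\[
\int_{r<2R}\left(|\nabla\psi_1|^2+R^{-2}|\psi_1|^2\right)\lesssim R\varepsilon .
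\]
Now test $K\psi_1=-\Delta\psi_1-q$ against $\zeta^2\bar\psi_1$, where $\zeta$ is a cutoff at radius $R$. Because $K\ge c$, the first bound follows. The second follows by interior elliptic regularity, and the third by summing over dyadic $R\le d$. $\square$

\medskip
The density of $1(|h-\mu|\le\varepsilon)$ at a point is the supremum of $|\psi|^2$ there over unit vectors in its range, up to a factor for spin. Inside the dot it is therefore $\lesssim\varepsilon+(1+d)^{-1}$. Integrating gives
\begin{equation}\label{count}
\tr1(|h-\mu|\le\varepsilon)\lesssim\varepsilon L^3\qquad(T\le\varepsilon\le\varepsilon_0).
\end{equation}

We next estimate the local exchange error
\[
w(x)=\frac12\int\frac{|\Gamma(y,x)|^2}{|y-x|}\,dy-c_x\sum_{\alpha=\uparrow,\downarrow}\Gamma_{\alpha\alpha}(x,x)^{4/3},\qquad\int w=X[\Gamma]-\Xl[\Gamma].
\]
Let $k^2=\mu-\phi(0)$. The free Fermi kernel at energy $\lambda$ is
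\[
u(r;\lambda)=\frac{\sin\sqrt\lambda\, r-\sqrt\lambda\, r\cos\sqrt\lambda\, r}{2\pi^2r^3},
\]
and we put $u_0=u(r;k^2)$. For $\lambda$ in a compact subset of $(0,\infty)$ we have $|\partial_\lambda^ju|\lesssim(1+r)^{j-2}$, $j=0,1,2$.

\medskip\noindent\textbf{Lemma 3.} \emph{For Fermi-like $\Gamma$, we have $|w(0)|\lesssim d^{-29/28}$ and $\|\Gamma(\cdot,0)-u_0\|^2\lesssim d^{-1/2}$.}

\emph{Proof.} The idea is to replace $\Gamma$ by a free kernel evaluated with the potential at the midpoint. Put $F=\nabla\phi(0)$. By Eq.~(\ref{phi}), for $r\le d$,
\[
|F|\lesssim1/d,\qquad|\phi(y)-\phi(0)-F\cdot y|\lesssim(1+r^2)\,d^{-2}\ln d .
\]
Fix $c_0\le1$ such that $|F|c_0d\le k^2/2$. Let $\theta$ be a radial cutoff that equals $1$ for $r\le c_0d/2$ and vanishes for $r\ge c_0d$. Set
\[
u_1(y)=\theta\,u(r;k^2-F\cdot y/2),\qquad\text{so that}\qquad|u_1-u_0|\lesssim\min\left(d^{-1},(1+r)^{-2}\right).
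\]

Choose $\tau$ comparable to $d^{-4/7}$, with $1/\tau$ an even integer. Then $\tau\ge T$ for large $L$. We use the rational Fermi function~\cite{NZ}
\[
f(\lambda)=\frac1{1+(\lambda/\mu)^{1/\tau}}=-\tau\sum_{j=1}^{1/\tau}\frac{z_j}{\lambda-z_j},\qquad z_j=\mu e^{i\pi\tau(2j-1)} .
\]
The distance $\eta_j$ from $z_j$ to $[0,\infty)$ is comparable to $|z_j-\mu|$ and to $\tau\min(j,1/\tau+1-j)$. We decompose $\Gamma(\cdot,0)=u_1+\xi$, where $\xi=\xi_1+\xi_2+\xi_3$ as follows.

The first piece is $\xi_1=(\Gamma-f(h))\delta_0$. Split it into dyadic spectral shells with $|h-\mu|\le\varepsilon=2^i\tau\le1$. By Lemma 2 and the decay of $f$, the $i$th part has norm $\lesssim e^{-c2^i}\varepsilon^{1/2}$. The remainder is $O(e^{-c/\tau})$ in the graph norm of $h$. Lemma 2 therefore gives $\|\xi_1\|^2\lesssim\tau$ and $\|\xi_1\|_*^2\lesssim\tau^2\ln d$.

The second piece comes from approximating the resolvents. Let $\phi_1(y)=\phi(0)+F\cdot y/2$ and
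\[
G_j=\frac{\theta e^{iS}}{4\pi r},\qquad S=r\sqrt{z_j-\phi_1(y)},
\]
taking the root with positive imaginary part. That imaginary part is $\gtrsim\eta_j$, and $|z_j-\phi_1|\ge c$. With $k_j^2=z_j-\phi(0)$ we have $S=k_jr-rF\cdot y/4k_j+O(F^2r^3)$, and differentiation gives
\[
\nabla S\cdot\nabla S=k_j^2-F\cdot y+O(F^2r^2),\qquad\Delta S-\frac2r\partial_rS=O(F^2r).
\]
The terms linear in $F$ thus cancel in $(h-z_j)G_j=\delta_0+\mathcal R_j$, leaving
\[
|\mathcal R_j|\lesssim\frac{\ln d}{d^2}\,\frac{1+r^2}{r}\,e^{-c\eta_jr},\qquad\|\mathcal R_j\|\lesssim\eta_j^{-5/2}d^{-2}\ln d .
\]
Consequently $f(h)\delta_0=-\tau\sum_jz_jG_j+\xi_2$, with $\xi_2=\tau\sum_jz_j(h-z_j)^{-1}\mathcal R_j$. Summing over $j$,
\begin{align*}
\|\xi_2\|_*+\|\xi_2\|&\lesssim\|\xi_2\|+\|h\xi_2\|\lesssim\tau^{-5/2}d^{-2}\ln d\lesssim\tau\ln d,\\
\|(h-\mu)\xi_2\|&\lesssim\tau^{-3/2}d^{-2}\ln d\lesssim\tau^2\ln d .
\end{align*}

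The third piece is $\xi_3=-\tau\sum_jz_jG_j-u_1$. The sum over $j$ is a free kernel, equal to
\[
\theta\int_{\phi_1}^\infty[-f'(\lambda)]\,u(r;\lambda-\phi_1)\,d\lambda .
\]
The weight $-f'$ has mean $\mu+O(\tau^2)$ and variance $O(\tau^2)$, and it is exponentially small away from $\mu$. Taylor's formula gives $|\xi_3|\lesssim\min(\tau^2,(1+r)^{-2})$.

Altogether $\|\xi\|^2\lesssim\tau$ and $\|\xi\|_*\lesssim\tau\ln d$. Since $\|u_1-u_0\|^2\lesssim d^{-1/2}$, this proves the second claim.

For the first claim we use Dirac's formula $\int u_0^2/r=2c_xu_0(0)^{4/3}$ and the identity $\frac43c_xu_0(0)^{1/3}=k/\pi$. Expanding in $\xi$, with $\xi_s$ its spin trace,
\begin{equation}\label{wexp}
w(0)=\int\frac{u_1^2-u_0^2}{r}+{\rm Re}\,\mathcal L(\xi_s)+{\rm Re}\int\frac{(u_1-u_0)\xi_s}{r}+O(\|\xi\|_*^2),
\end{equation}
where
\[
\mathcal L(\xi)=\int\frac{u_0\xi}{r}-\frac k\pi\,\xi(0).
\]
We have $\int(u_1-u_0)^2/r\lesssim1/d$. So the last two terms of Eq.~(\ref{wexp}) are $O(d^{-15/14}\ln d)$.

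The linear term is small because the exact and local exchange potentials agree on the Fermi surface. To use this, put
\[
\omega(y)=-\frac1{kr}\int_r^\infty\sin k(t-r)\,u_0(t)\,dt .
\]
Since $(4\pi/k)\int_0^\infty u_0(t)\sin kt\,dt=k/\pi$, this function solves $(-\Delta-k^2)\omega=u_0/r-(k/\pi)\delta_0$. It obeys $|\omega|\lesssim1/r(1+r)$, and $|\nabla\omega|\lesssim r^{-2}$ for $r\ge1$.

Cut $\omega$ off at radius $\sqrt d$ to obtain $\omega_d$. The cutoff terms, the discarded tail of $u_0/r$, and $(\phi-\phi(0))\omega_d$ each have norm $O(d^{-3/4})$. Hence, for $\xi$ in the domain of $h$,
\[
|\mathcal L(\xi)|\lesssim|\langle\omega_d,(h-\mu)\xi\rangle|+d^{-3/4}\|\xi\| .
\]
Here $\|\omega_d\|\lesssim1$. For $\psi$ as in Lemma 2, summing over dyadic radii gives $|\langle\omega_d,\psi\rangle|\lesssim\varepsilon^{1/2}\ln d$. Apply these bounds to $\xi_2$ and to the shells of $\xi_1$, and estimate $\mathcal L(\xi_3)$ directly. The result is
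\[
|\mathcal L(\xi_s)|\lesssim\tau^2\ln d+d^{-3/4}\tau^{1/2}\lesssim d^{-29/28}.
\]

It remains to bound the first term of Eq.~(\ref{wexp}). For $r\le d^{2/5}$, pairing $y$ with $-y$ leaves a second difference in $\lambda$. As $|\partial_\lambda^2u^2|\lesssim(1+r)^{-2}$, this region contributes $O(d^{-6/5})$. For $d^{2/5}<r<c_0d/2$ we use
\[
8\pi^4r^6u^2=1+\lambda r^2+(\lambda r^2-1)\cos2\sqrt\lambda\,r-2\sqrt\lambda\,r\sin2\sqrt\lambda\,r .
\]
The nonoscillating part is affine in $\lambda$, so its contribution cancels between $y$ and $-y$. In the oscillating parts the phase has radial derivative at least $c$, and one integration by parts gives $O(d^{-6/5})$. The region $r>c_0d/2$ contributes $O(d^{-2})$. $\square$

\medskip
Lemmas 2 and 3 also hold for the flat step that defines $p_b$, with constants independent of $b$. Together with the decay in the barrier, this shows that Eq.~(\ref{sigma}) converges absolutely. Dominated convergence also gives $\sigma(b)\to\sigma(\infty)$ as $b\to\infty$.

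\medskip\noindent\textbf{Lemma 4.} \emph{Uniformly over Fermi-like $\Gamma$, and for $R\ge2$,}
\begin{gather}
X[\Gamma]-\Xl[\Gamma]=L^2\mathcal S+o(L^2),\qquad X[\Pi_2]=o(L^2),\label{surf}\\
\iint|\Gamma(x,y)|^2\min\left(1,\frac{|x-y|}{R}\right)\lesssim L^{5/2}+L^3\,\frac{\ln R}{R}.\label{tail}
\end{gather}

\emph{Proof.} Take any sequence of Fermi-like $\Gamma$. We have $|w|\lesssim(1+d)^{-29/28}$ inside the dot and $|w|\lesssim e^{-cd}$ outside. The region $d>R$ thus contributes $O(L^2R^{-1/28})$ to $\int w$.

In the layer $d\le R$ we use tangent planes at almost every point, as in work on Weyl asymptotics for Lipschitz domains~\cite{FL}. Take a partition of unity and graph coordinates $x=Ls+te$, where $s\in\partial\Omega$ and $e$ is the vertical direction of the chart. Then $dx=L^2dS\,dz$, with $z$ the normal component of $te$.

The kernel $\Gamma$ is bounded, and the part of $w$ coming from $|x-y|>R'$ is $O(1/R')$. By Lemma 1, $w(Ls+te)$ therefore converges for almost every $s$ and $t$. Its limit is the bracket in Eq.~(\ref{sigma}) for $b=U/K_*(s)$, rescaled to Fermi energy $K_*(s)$. The $z$ integral of this limit is $\rho_*\sigma(b)$. Dominated convergence, followed by $R\to\infty$, gives the first statement.

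The $4/3$ power of the density of $\Pi_2$ is $\lesssim(1+d)^{-7/6}$ and has local limit zero. The same argument and the Lieb--Oxford inequality give the second statement. Equation (\ref{tail}) follows by integrating the second bound of Lemma 3 and using $|u_0|\lesssim(1+r)^{-2}$. $\square$

\section{Many-Body Methods}

To each density matrix $\gamma$ we assign a Fermi-like part and an excitation energy,
\[
\tg=\Pi_1+\Pi_2\gamma\Pi_2,\qquad\K=\tr(h-\mu)_+\gamma+\tr(h-\mu)_-(1-\gamma).
\]
Expanding the Hartree term gives
\begin{equation}\label{EH}
\E_H[\gamma]=\E_H[\gamma_0]+\K+gD[\rho-\rho_{\gamma_0}]\ge\E_H[\gamma_0]+\K .
\end{equation}
We write $\delta\gamma=\gamma-\tg$ and $\Theta=(L^3\K)^{1/2}\ln L+\K$. Let $\rho_3$ be the density of $\Pi_3\gamma\Pi_3$, so that $\int\rho_3\le\K/T$. We also use
\begin{equation}\label{split}
\gamma\le2(\Pi_1+\Pi_2)+2\Pi_3\gamma\Pi_3 .
\end{equation}

Following Refs.~\cite{Bach,GS}, we resolve the interaction into balls. If $\chi$ is the indicator of the ball with center $z$ and radius $r$, the Fefferman--de la Llave formula~\cite{FdL} reads
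\[
\frac1{|x-y|}=\int\chi(x)\chi(y)\,d\nu,\qquad d\nu=\frac{dz\,dr}{\pi r^5}.
\]
In particular $X[\gamma]=\frac12\int\tr(\chi\gamma\chi\gamma)\,d\nu$. Suppose $0\le Z\le\Pi_1+\Pi_2$ and $A$ is trace class. Then $\|\chi Z\chi\|\lesssim\min(1,r^3)$. The singular value decomposition gives $\int\|\chi A\chi\|_1dz\lesssim r^3\|A\|_1$. Hence
\begin{equation}\label{lin}
\int|\tr(\chi Z\chi A)|\,d\nu\lesssim\|A\|_1 .
\end{equation}
By Eqs.~(\ref{lin}) and (\ref{count}), $X$ varies by $O(L^2\ln L)$ over the Fermi-like operators. So does $\Xl$, because their densities are bounded.

We need a decomposition of the block triangular part $A^\triangleright=\sum_{i<l}\Pi_iA\Pi_l$ of an operator $A$. Let $\varepsilon_j=2^jT$, and let $J\lesssim\ln L$ be the largest integer with $\varepsilon_{J-1}\le\varepsilon_0$. Define
\[
Q_0=\Pi_2,\qquad Q_j=1(\varepsilon_{j-1}<|h-\mu|\le\varepsilon_j)\quad(0<j<J),\qquad Q_J=1(|h-\mu|>\varepsilon_{J-1}).
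\]
For $1\le j\le J$ put
\[
P_j^+=\Pi_3Q_j,\quad O_j^+=(\Pi_1+\Pi_2)\sum_{i\le j}Q_i,\qquad P_j^-=\Pi_1Q_j,\quad O_j^-=(\Pi_2+\Pi_3)\sum_{i<j}Q_i .
\]
Sorting matrix elements by the level farther from $\mu$, and using Eq.~(\ref{count}), gives
\begin{equation}\label{tri}
\begin{gathered}
A^\triangleright=\sum_j\left(O_j^+AP_j^++P_j^-AO_j^-\right),\\
\tr O_j^\pm\lesssim\varepsilon_jL^3,\qquad\tr P_j^+\gamma+\tr P_j^-(1-\gamma)\le2\K/\varepsilon_j .
\end{gathered}
\end{equation}

\noindent\textbf{Lemma 5.} \emph{For every density matrix,}
\[
\|\delta\gamma\|_1+\int\rho_3^{5/3}\lesssim\Theta,\qquad X[\gamma]\ge X[\tg]-C\Theta,\qquad|\Xl[\gamma]-\Xl[\tg]|\lesssim\Theta .
\]

\emph{Proof.} The diagonal blocks of $\delta\gamma$ have total trace norm $\sum_j[\tr P_j^+\gamma+\tr P_j^-(1-\gamma)]$. For $j<J$ the summand is $\lesssim\min(\varepsilon_jL^3,\K/\varepsilon_j)\le(L^3\K)^{1/2}$. For $j=J$ it is $\lesssim\K$.

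The off-diagonal part is $\gamma^\triangleright$ plus its adjoint. Note that $P_j^-\gamma O_j^-=-P_j^-(1-\gamma)O_j^-$. By Eq.~(\ref{tri}) and the Cauchy--Schwarz inequality, each term of $\gamma^\triangleright$ has trace norm $\lesssim(L^3\K)^{1/2}$. The Lieb--Thirring inequality then gives $\int\rho_3^{5/3}\lesssim\K+\mu\int\rho_3\lesssim\Theta$.

The bound on $X$ follows from convexity and Eq.~(\ref{lin}). For $\Xl$, Eq.~(\ref{split}) gives $\rho\le C+2\rho_3$. The two integrands therefore differ by at most a constant times $\sum_\alpha|\rho_\alpha-\tilde\rho_\alpha|+\rho_3^{5/3}$, where $\tilde\rho_\alpha$ are the spin densities of $\tg$. $\square$

\medskip
The next estimate shows that correlation cannot alter the surface term.

\medskip\noindent\textbf{Lemma 6.} \emph{Let $\Psi$ be any normalized $N$-electron state of finite energy, with density matrix $\gamma$. Then, with a remainder uniform in $\Psi$,}
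\begin{equation}\label{corr}
\langle\Psi,H\Psi\rangle\ge\E_H[\gamma]-gX[\tg]-Cg\left(L^{3/8}\Theta+L^{5/3}\K\right)-o(gL^2).
\end{equation}

\emph{Proof.} Let $\hat n$ count the electrons in a ball, and put $I={\rm Var}(\hat n)-\langle\hat n\rangle$. Then
\[
\langle\Psi,H\Psi\rangle=\E_H[\gamma]+\frac g2\int I\,d\nu .
\]
Let $n_0=2\tr\chi(\Pi_1+\Pi_2)\lesssim r^3$ and $n_3=\int\chi\rho_3$. Equation (\ref{split}) gives $\langle\hat n\rangle\le n_0+2n_3$. We divide the radii at $r_0=L^{-2/3}$ and $r_1=L^{3/4}$.

\emph{Small balls, $r<r_0$.} Both the variance and $\langle\hat n(\hat n-1)\rangle$ are nonnegative. Therefore
\[
-I\le\min(\langle\hat n\rangle,\langle\hat n\rangle^2)\lesssim n_0^2+n_3^{5/3}.
\]
We have $\int n_0^2\,dz\lesssim r^6L^3$ and $\int n_3^{5/3}dz\lesssim r^5\Theta$. These radii contribute at least $-C(r_0^2L^3+r_0\Theta)$ to $\int I\,d\nu$.

\emph{Large balls, $r>r_1$.} We use $I\ge-\tr\chi\tg-\tr\chi\,\delta\gamma$ together with
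\[
\int\left[\tr\chi\tg-\tr\chi\tg\chi\tg\right]dz\lesssim r^3\left[\tr(\tg-\tg^2)+\iint|\tg(x,y)|^2\min\left(1,\frac{|x-y|}r\right)\right].
\]
By Eqs.~(\ref{count}) and (\ref{tail}), these radii contribute at least
\[
-\int_{r>r_1}\tr(\chi\tg\chi\tg)\,d\nu-C(L^{7/4}+\Theta).
\]

\emph{Intermediate balls.} Here we bound the variance from below by a commutator. Let $\hat b$ be the second quantization of $\chi^\triangleright$, and let $Y=\chi-\chi^\triangleright$. The operator $\hat Z=\hat n-\langle\hat n\rangle-\hat b$ satisfies
\[
\|\hat Z\Psi\|^2\ge\langle[\hat Z^*,\hat Z]\rangle=\tr[Y^*,Y]\gamma=\langle\hat n\rangle+\tr\Lambda\gamma,\qquad\Lambda=[Y^*,Y]-\chi .
\]
Also $\|\hat Z\Psi\|\le{\rm Var}(\hat n)^{1/2}+\|\hat b\Psi\|$. Hence ${\rm Var}(\hat n)\ge t-2\sqrt t\,\|\hat b\Psi\|$ for every $t$ between $0$ and $(\tr[Y^*,Y]\gamma)_+$. Taking $t$ to be the smaller of this upper limit and $n_0$, we obtain
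\begin{equation}\label{I}
I\ge\min(\tr\Lambda\gamma,\,-2n_3)-Cr^{3/2}\|\hat b\Psi\| .
\end{equation}

Block multiplication and $\chi^2=\chi$ give
\[
\Pi_i\Lambda\Pi_l=-\Pi_i\chi\Big(\sum_{j<\max(i,l)}\Pi_j+\sum_{j\le\min(i,l)}\Pi_j\Big)\chi\Pi_l .
\]
With $\gamma_2=\Pi_2\gamma\Pi_2$, it follows that
\[
\tr\Lambda\tg=-\tr\chi\Pi_1\chi\Pi_1-2\tr\chi\Pi_1\chi\gamma_2-\tr\chi\Pi_2\chi\gamma_2 .
\]
This is nonpositive, and it is at least $-\tr\chi\tg\chi\tg-\tr\chi\Pi_2\chi\Pi_2$. The last term integrates to $o(L^2)$ by Lemma 4.

In $\tr\Lambda\,\delta\gamma$, the projection $\Pi_3$ stands between the two factors $\chi$ only when $i=l=3$. That term has magnitude at most $n_3$, and
\[
\int_{r>r_0}n_3\,d\nu\lesssim\frac{\K}{r_0T}\le L^{5/3}\K .
\]
All other terms of $\tr\Lambda\,\delta\gamma$ integrate to $O(\Theta)$, by Eq.~(\ref{lin}) and Lemma 5.

Finally we bound $\hat b\Psi$ by the excitation energy, in the spirit of Ref.~\cite{HPR}. Let $a^*$ and $a$ be the creation and annihilation operators, with spin sums understood. By Eq.~(\ref{tri}) and $P_j^-O_j^-=0$,
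\[
\hat b=\sum_j\int\chi(x)\left[a^*(O_j^+\delta_x)\,a(P_j^+\delta_x)-a(O_j^-\delta_x)\,a^*(P_j^-\delta_x)\right]dx .
\]
Thus $\|\hat b\Psi\|\le\int\chi\beta$, where
\[
\beta(x)=\sum_j\left[\|O_j^+\delta_x\|\,\|a(P_j^+\delta_x)\Psi\|+\|O_j^-\delta_x\|\,\|a^*(P_j^-\delta_x)\Psi\|\right].
\]
The squares of the four factors integrate to $\tr O_j^+$, $\tr P_j^+\gamma$, $\tr O_j^-$ and $\tr P_j^-(1-\gamma)$. The Cauchy--Schwarz inequality and Eq.~(\ref{tri}) give $\int\beta\lesssim\Theta$. So the last term of Eq.~(\ref{I}) integrates to at most
\[
C\Theta\int_0^{r_1}r^{-1/2}dr\lesssim L^{3/8}\Theta .
\]
Adding the three ranges of $r$ proves Eq.~(\ref{corr}). $\square$

\section{Analytical Comparison}

We now prove the theorem. By Eq.~(\ref{Ec}) and the Lieb--Thirring inequality, every density matrix obeys
\begin{equation}\label{Ec2}
|E_c|\lesssim g^{7/4}(L^3+\K),\qquad g^{7/4}L^3=o(gL^2).
\end{equation}

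First let $\Psi$ have energy within $g$ of $E$. Lieb's principle gives $E\le\E_H[\gamma_0]-gX[\gamma_0]$. Combine this with Eqs.~(\ref{EH}) and (\ref{corr}), recalling that $X[\tg]-X[\gamma_0]=O(L^2\ln L)$. We find
\[
\K\lesssim gL^2\ln L+gL^{3/8}\Theta+gL^{5/3}\K .
\]
Since $g\lesssim L^{-2}$, the terms linear in $\K$ can be absorbed on the left. The remaining one satisfies
\[
CgL^{3/8}(L^3\K)^{1/2}\ln L\le\tfrac12\K+C'g^2L^{15/4}\ln^2L .
\]
Therefore
\begin{equation}\label{apriori}
\K\lesssim gL^2\ln L\lesssim\ln L,\qquad\Theta\lesssim(L\ln L)^{3/2}.
\end{equation}
All error terms in Eq.~(\ref{corr}) are now $o(gL^2)$. Lemmas 4 and 5 and Eq.~(\ref{Ec2}) yield
\[
E\ge\E_H[\gamma]-gX[\tg]-o(gL^2)=\E_{\rm LSDA}[\gamma]-gL^2\mathcal S-o(gL^2)\ge E_{\rm LSDA}-gL^2\mathcal S-o(gL^2).
\]

Conversely, let $\gamma$ have LSDA energy within $g$ of $E_{\rm LSDA}$. Comparing it with $\gamma_0$, by means of Eqs.~(\ref{EH}) and (\ref{Ec2}) and Lemma 5, gives $\K\lesssim g(L^2\ln L+\Theta)$. So Eq.~(\ref{apriori}) holds again. Lieb's principle and Lemmas 4 and 5 give
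\[
E\le\E_H[\gamma]-gX[\gamma]\le\E_H[\gamma]-gX[\tg]+o(gL^2)=E_{\rm LSDA}-gL^2\mathcal S+o(gL^2).
\]
This proves Eq.~(\ref{main}). $\square$

\medskip
For a hard wall the coefficient reduces to a single integral. Let $j(t)=3(\sin t-t\cos t)/t^3$ and $u(r)=j(r)/6\pi^2$. Then $p_\infty=u(r)-u(r')$, where $r$ and $r'$ are the distances from $x$ to $y$ and to its mirror image. We expand the square in Eq.~(\ref{sigma}) and use
\[
\int u(t|y|)\,u(|y|)\,dy=u(0)\qquad(0<t\le1).
\]
The three terms, integrated over the half space $x_3>0$ per unit area, are as follows.
\begin{itemize}
\item The term $u(r)^2$, less its bulk value, gives $-\int(y_3)_+u^2/|y|\,dy=-u(0)/4$.
\item The term $u(r')^2$, after integration over $x_3-y_3$, gives $\frac12u(0)\int_0^1{\rm artanh}\,t\,dt=\frac12u(0)\ln2$.
\item The cross term, in the variables $r'$ and $t=r/r'$, gives $-u(0)\int_0^1{\rm artanh}\,t\,dt=-u(0)\ln2$.
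\end{itemize}
The local term is $[1-j(2x_3)]^{4/3}/4\pi^3$, and $\int_0^\infty j=3\pi/4$. Hence
\begin{equation}\label{hard}
\sigma(\infty)=\frac{1-\ln2}{4}-\frac3{8\pi}\int_0^\infty\left[(1-j)^{4/3}-1+\tfrac43j\right]dt .
\end{equation}
The two terms are the free-gas constants of Ref.~\cite{CF}, evaluated there as $0.0767$ and $0.0673$. Thus $\sigma(\infty)\approx0.0094$.

The sign can be established without numerical integration. The bracket in Eq.~(\ref{hard}) is at most $j^2/3$, because its ratio to $j^2$ increases with $j\le1$. Since $\int_0^\infty j^2=3\pi/5$,
\[
\sigma(\infty)\ge\frac{1-\ln2}4-\frac3{40}>0 .
\]
LSDA therefore lies above the exact energy in the limit (\ref{limit}) for hard walls. By continuity the same holds for all sufficiently high barriers.

For $U=\infty$ and $\kappa=0$ the Thomas--Fermi density is uniform. In physical units, Eq.~(\ref{main}) becomes
\begin{equation}\label{SV}
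\frac{E_{\rm LSDA}-E}{N}=[\sigma(\infty)+o(1)]\,\frac{e^2}{\epsilon}\,\frac SV ,
\end{equation}
where $S$ and $V$ are the area and volume of the dot. The error per electron depends on neither $N$ nor the mass.

As an illustration, take the pyramid of Ref.~\cite{Shumway}, with base 20 nm, height 10 nm and relative dielectric constant 14. Then $S/V\approx0.72\ {\rm nm}^{-1}$ and $e^2/\epsilon\approx103$ meV\,nm, so Eq.~(\ref{SV}) gives about 0.7 meV per electron. The exchange error reported there was 6 meV for six electrons. The magnitudes are comparable, although that dot has a finite barrier and too few electrons for the theorem to certify the number.

We finally consider a constant anisotropic mass tensor $M$. Take $m=(\det M)^{1/3}$ in the units, so that the kinetic energy is $-\nabla\cdot\mathsf A\nabla$ with $\mathsf A=mM^{-1}$ and $\det\mathsf A=1$. The Thomas--Fermi problem and the LSDA exchange functional are unchanged. Equation (\ref{Ec}) holds whichever average mass is used for correlation. We claim that
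\begin{equation}\label{aniso}
E_{\rm LSDA}-E=-gL^3\left[(1-\Phi)\,2^{-1/3}c_x\int_\Omega\rho_*^{4/3}+o(1)\right],
\end{equation}
where, in terms of the eigenvalues $a_i$ of $\mathsf A$,
\[
\Phi=\frac1{4\pi}\int_{|e|=1}\frac{de}{\sqrt{e\cdot\mathsf Ae}}=\frac12\int_0^\infty\frac{dt}{\sqrt{(a_1+t)(a_2+t)(a_3+t)}} .
\]
This is the known exchange factor of an ellipsoidal Fermi surface~\cite{CN}.

To prove Eq.~(\ref{aniso}), note that the substitution $x=\mathsf A^{1/2}x'$ preserves Eq.~(\ref{phi}). Lemmas 1 and 2 and the second bound of Lemma 3 therefore persist, with free kernel $u(|\mathsf A^{-1/2}y|;k^2)$. So do Eq.~(\ref{tail}), the estimate $X[\Pi_2]=o(L^2)$, and Lemmas 5 and 6. Only the value of $X[\Gamma]-\Xl[\Gamma]$ changes. By Lemma 1, $w(Ls)$ converges boundedly in $\Omega$ to $(\Phi-1)2^{-1/3}c_x\rho_*^{4/3}$. Inserting this in the two inequalities above gives Eq.~(\ref{aniso}).

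Since $\prod_i(a_i+t)\ge(1+t)^3$, we have $\Phi<1$ unless the mass is isotropic. For a uniaxial mass with $m_\perp=2m_\parallel$, the formula gives $1-\Phi\approx0.01$. This small value is consistent with the weak effect of anisotropy found for six electrons in Ref.~\cite{Shumway}. The term nevertheless grows as $N^{1/3}$ relative to the surface term, and no choice of average mass cancels it.

\section{Conclusions}

For a small dot with many electrons and an isotropic mass, the error of self-consistent LSDA is asymptotically the surface integral (\ref{main}). It is of relative order $N^{-1/3}$ in the exchange energy. Correlation, open shells, edges and corners contribute only at lower order. Subtracting the integral, which requires only the Thomas--Fermi density and the function $\sigma$, gives the exact many-body energy to $o(gL^2)$. The law accounts for an error per electron that is nearly independent of $N$, and it predicts how that error changes with the shape of the dot. Mass anisotropy adds the volume term (\ref{aniso}).

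The theorem is asymptotic and gives no explicit remainder at a fixed electron number. In particular it does not control individual addition energies. We have established the sign of $\sigma$ only for high barriers, and we have not treated a mass or dielectric constant that jumps at the interface. Weakly coupled dots with a few electrons each lie outside the limit considered here.

\end{document}
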